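\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\cC{\mathcal C}
\def\Reg{{\rm Reg}}
\def\sign{{\rm sign}}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{Matrix completion by singular value thresholding:\\ optimality for every class of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Singular value thresholding is minimax optimal for completing matrices of low rank. For many other models it falls far short of exhaustive search, and one may ask whether an efficient method designed for the model could do better. We answer this question for all models at once, in the agnostic setting and the low-degree framework. About $d\le m^{1/2-\varepsilon}$ entries per row of a bounded $m\times m$ matrix are observed, and the aim is to predict as well, in mean absolute error, as the best member of a class $\cC$. The only structure required of $\cC$ is invariance under permutations of rows and of columns. We show that the optimal regret is given, up to constants and an additive term of order $d^{-1/2}$, by an explicit norm interpolating between the $\ell_1$ norm and the nuclear norm. One iterative thresholding algorithm, which does not know $\cC$, attains it. No polynomial estimator of degree $m^{\varepsilon/2}$ with bounded second moment does better, even if $\cC$ consists of the permutations of one known matrix.
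\end{abstract}

\section{Introduction}
In the matrix completion problem we see a small random set of noisy entries of a large matrix and want to predict the others. For matrices of low rank the problem is well understood. Klopp \cite{Klopp} showed that a variant of \texttt{softImpute} \cite{MHT}, which alternates soft-thresholding of singular values with truncation of entries, attains the minimax rate on bounded matrices of rank $r$. This removed a logarithmic factor from earlier bounds such as \cite{KLT}. The optimal sample size for exact recovery by nuclear norm minimization has also been obtained recently \cite{Hariri,Yan}.

Low rank is only one of the models in use. Others are block matrices, rankings and monotone matrices \cite{SBW}, and sign patterns of low rank matrices \cite{SAJ}. Thresholding applies to all of them \cite{Chatterjee}, but its rates are often slower than those of estimators that search the model exhaustively. Xu \cite{Xu} conjectured that, for block models and smooth graphons, the rates of thresholding are the best possible in polynomial time. Questions of this kind have been studied one model at a time, each with its own least favorable prior.

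The goal of this paper is a result that holds for every model. We work in the agnostic setting: the model is not assumed to be true, and an estimator is compared with the best matrix of the model.

\subsection{Contributions and Related Work}
For an $m\times m$ matrix $A$ put
\begin{equation}\label{K}
K_d(A)=\min_B\left\{\frac{\|A-B\|_1}{m^2}+\frac{\|B\|_*}{m\sqrt d}\right\},
\end{equation}
where $\|\cdot\|_1$ is the entrywise $\ell_1$ norm and $\|\cdot\|_*$ is the nuclear norm. Suppose that each entry is observed with probability $p=d/m\le m^{-1/2-\varepsilon}$. Let $\cC$ be any class of matrices with entries in $[-1,1]$ that is invariant under permutations of rows and of columns. Our main result is that, up to constants and an additive term of order $d^{-1/2}$,
\begin{equation}\label{main}
\sup_{A\in\cC}K_d(A)
\end{equation}
is both an upper bound on the regret of an iterative thresholding algorithm (Theorem \ref{upper}) and a lower bound on the regret of all low-degree estimators (Theorem \ref{lower}). The loss is the mean absolute error. The algorithm does not use $\cC$, whereas its competitors may be built for $\cC$. For classes that are also closed under repetitions and sign changes of rows and columns, thresholding with a constant times more observations comes within a factor $1+\theta$ of every competitor, for any fixed $\theta>0$ (Corollary \ref{opt}).

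Thus finding the computational rate of a model reduces to computing a norm. For rankings the rate is $\log (2d)/\sqrt d$, against at most $1/\sqrt d$ for exhaustive search. So here, in contrast with \cite{Klopp}, low-degree methods cannot remove the logarithm. For sign patterns of rank $r$ the gap in sample size is exponential in $r$.

Low-degree lower bounds are a standard form of evidence for computational hardness; they are not a proof that all polynomial-time algorithms fail. We use the cumulant method of Schramm and Wein \cite{SW}, in the dual form used by Sohn and Wein \cite{SohnWein}. The closest earlier results concern specific, correctly specified models: block models, biclustering and H\"older graphons \cite{LuoGao}, block models below the Kesten--Stigum threshold \cite{SohnWein,CMSW}, and ranking \cite{CV}. For spiked Wigner matrices with a fixed prior the exact low-degree error is known \cite{FJSW}. These results do not give \eqref{main}, because the prior must be extracted from an arbitrary matrix, with no control on its rank or algebraic structure. We deal with this by a counting inequality valid for every bounded matrix (Lemma \ref{count}), and by a coupling that realizes the oracle as a permutation of $A$. Other inequalities for subgraph densities of signed kernels are in \cite{Lovasz}.

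The idea of turning the dual of an $\ell_1$ approximation problem into a hard instance comes from learning theory. There it shows that $L_1$ polynomial regression \cite{KKMS} is nearly optimal among statistical query algorithms for uniform and Gaussian inputs \cite{DFTWW,DKPZ}. Our result is an analogue for matrices, sharp up to constants. Upper bounds for nuclear norm methods with Lipschitz losses go back to \cite{SS,FS}; see also \cite{ACL}. The proof of ours combines standard tools with \cite{LLV}, and the novelty lies in the matching lower bound.

For the squared error our bounds match only up to a square (Corollary \ref{square}). We make no claim about the optimality of thresholding when the model is known to be true.

\subsection{Organisation of the paper}
Section \ref{prelim} describes the model and the notation. Section \ref{algo} gives the algorithm and its regret bound. Section \ref{sec-lower} contains the lower bounds, their consequences and examples. All proofs are in the Appendix.

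\section{Preliminaries}\label{prelim}
\subsection{Model and sampling scheme}
The data matrix is $X\in\mathbb R^{m\times m}$ and $M_0=\bE X$. No structure is imposed on $M_0$.
\begin{Assumption}\label{a1}
The entries of $X$ are independent and $|X_{ij}|\le1$.
\end{Assumption}
We observe $X_{ij}$ when $\eta_{ij}=1$, where the $\eta_{ij}$ are Bernoulli variables with parameters $\pi_{ij}$, independent of each other and of $X$. The set of observed positions is $\Omega$.
\begin{Assumption}\label{a2}
We know $p\in[1/m,1]$ such that $\pi_{ij}\le p$ for all $i,j$.
\end{Assumption}
Put $d=pm$ and $n=pm^2$. The sampling is \emph{uniform} if all $\pi_{ij}$ equal $p$.

Let $h$ be a convex $1$-Lipschitz function on $\mathbb R$ which is minimal at $0$. The risk of a matrix $B$ is
$$R(B)=\frac1n\sum_{i,j}\pi_{ij}\,\bE_{X'}\,h(B_{ij}-X'_{ij}),$$
where $X'$ is an independent copy of $X$. For uniform sampling and $h(u)=|u|$ it is the mean absolute prediction error. A \emph{class} is a nonempty subset $\cC$ of $[-1,1]^{m\times m}$. The regret of an estimator $\tilde M$ is
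$$\Reg(\tilde M,\cC)=\sup\Big\{\bE R(\tilde M)-\inf_{A\in\cC}R(A)\Big\},$$
where the supremum is over all laws of $X$ satisfying Assumption \ref{a1}.

A class is \emph{invariant} if it is closed under permutations of rows and, separately, of columns. It is \emph{stable} if, together with $A$, it contains $(\epsilon_i\delta_jA_{x_iy_j})_{i,j}$ for all $\epsilon,\delta\in\{\pm1\}^m$ and $x,y\in[m]^m$.

\subsection{Notation}
\begin{itemize}
\item $\|A\|_1$, $\|A\|_2$ and $\|A\|_\infty$ are entrywise norms, $\|A\|$ is the operator norm, and $\langle A,B\rangle={\rm tr}(A^TB)$.
\item $S_\lambda$ replaces each singular value $s$ of a matrix by $(s-\lambda)_+$. We write $[u]$ for the truncation of a real number $u$ to $[-1,1]$, and $[B]$ for the entrywise truncation of a matrix. For an index set, $[m]=\{1,\dots,m\}$.
\item For $t>0$, $K_t$ is the norm defined by \eqref{K} with $t$ in place of $d$, and $K_t(\cC)=\sup_{A\in\cC}K_t(A)$. The dual of an infimal convolution of two norms is the maximum of their duals, so
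\begin{equation}\label{dual}
K_t(A)=\max\Big\{\frac{\langle\Psi,A\rangle}{m^2}:\ \|\Psi\|_\infty\le1,\ \|\Psi\|\le\frac m{\sqrt t}\Big\}.
\end{equation}
Taking $\Psi=\sign(A)/\sqrt t$ gives
\begin{equation}\label{Kmin}
K_t(A)\ge\frac{\|A\|_1}{m^2\sqrt t}\qquad(t\ge1).
\end{equation}
\item $J=I-\mathbf 1\mathbf 1^T/m$, and $A^\circ=JAJ$ is $A$ with its row and column means removed. If $\|A\|_\infty\le1$, then $A-A^\circ$ has rank at most $2$ and Frobenius norm at most $m$. Hence
\begin{equation}\label{center}
|K_d(A)-K_d(A^\circ)|\le\sqrt{2/d}.
\end{equation}
\item $c,C,C_0,\dots$ are positive absolute constants.
\end{itemize}

\section{The Singular Value Thresholding Algorithm}\label{algo}
\subsection{Algorithm}
As in \texttt{softImpute}, each iteration moves the observed entries towards the data and then shrinks the singular values. Let $h'$ be the right derivative of $h$, and let $C_0\ge1$ be the absolute constant fixed in Appendix \ref{A}.

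\medskip\noindent\hrulefill

\noindent Algorithm 1

\noindent\hrulefill

\noindent Input: the observed entries and $p$. Set $\lambda=C_0\sqrt d$, $\gamma=d^{-1/2}$, $T=\lceil n\rceil$.
\begin{itemize}
\item[1.] $B^0=0$.
\item[2.] For $s=0,\dots,T-1$:
\begin{itemize}
\item[(a)] $G^s_{ij}=\eta_{ij}\,h'(B^s_{ij}-X_{ij})$;
\item[(b)] $B^{s+1}=S_{\gamma\lambda}(B^s-\gamma G^s)$.
\end{itemize}
\item[3.] Output $\hat M=[\bar B]$, where $\bar B=T^{-1}\sum_{s=0}^{T-1}B^s$.
\end{itemize}
\hrulefill\medskip

The cost is that of $T\le m^2$ singular value decompositions. The iteration is the proximal subgradient method \cite{Duchi} for
$$F(B)=f(B)+\lambda\|B\|_*,\qquad f(B)=\sum_{i,j}\eta_{ij}h(B_{ij}-X_{ij}),$$
and it has the usual guarantee.
\begin{lemma}\label{conv}
For every matrix $B$ we have
$$F(\bar B)\le F(B)+\frac{\gamma|\Omega|}2+\frac{\|B\|_2^2}{2\gamma T}.$$
\end{lemma}

\subsection{Upper bound on the regret}
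\begin{Theorem}\label{upper}
Let Assumptions \ref{a1} and \ref{a2} hold. For every $A\in[-1,1]^{m\times m}$,
$$\bE R(\hat M)\le R(A)+K_{d/C_0^2}(A)+\frac{C_1}{\sqrt d}.$$
In particular, $\Reg(\hat M,\cC)\le C_0K_d(\cC)+C_1/\sqrt d$ for every class $\cC$.
\end{Theorem}
The bound has no logarithmic factor and holds down to $d=1$.

\section{Computational lower bounds}\label{sec-lower}
In this section the sampling is uniform and, except in Corollary \ref{square}, $h(u)=|u|$.

An estimator has \emph{degree} at most $D$ if, for each value of $\Omega$, each of its entries is a polynomial of degree at most $D$ in the observed values. The coefficients are arbitrary functions of $\Omega$ and may depend on $\cC$.

A \emph{prior} is the law of a random matrix $M_0\in[-1,1]^{m\times m}$. Given $M_0$, the $X_{ij}$ are independent signs with means $(M_0)_{ij}$. With expectations that include the prior, put
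$$\overline\Reg(\tilde M,\cC)=\bE\Big[R(\tilde M)-\inf_{A\in\cC}R(A)\Big],\qquad s(\tilde M)=\frac{(\bE\|\tilde M\|_2^2)^{1/2}}m .$$
Clearly $\overline\Reg\le\Reg$. An estimator with values in $[-1,1]$ has $s(\tilde M)\le1$.

\begin{Theorem}\label{lower}
Let $D\ge1$ be an integer, $\cC$ a class and $A\in\cC$.
\begin{itemize}
\item[(i)] Suppose that $\cC$ is invariant and $32D^3d^2\le m$. There is a prior under which every estimator of degree at most $D$ satisfies
$$\overline\Reg(\tilde M,\cC)\ge\frac{K_d(A^\circ)}{18}-12\sqrt p\;s(\tilde M).$$
\item[(ii)] Suppose that $\cC$ is stable. Let $a\in[1/2,1)$ and $t=2a^2d/(1-a)$, and suppose that $32D^3t^2\le m$. There is a prior under which every estimator of degree at most $D$ satisfies
$$\overline\Reg(\tilde M,\cC)\ge aK_t(A)-\frac{12\,t}{\sqrt{dm}}\;s(\tilde M).$$
\end{itemize}
\end{Theorem}

In (i) we may take for $\cC$ the set of permutations of $A$. So the regret bound of Theorem \ref{upper} is matched for each matrix $A$ separately. Combining the two theorems gives the optimality of thresholding.

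\begin{Corollary}\label{opt}
Fix $\varepsilon\in(0,1/2)$, $\nu,\theta\in(0,1)$ and $b\ge1$. Let $m$ be large enough in terms of these numbers only, and let $1\le d\le m^{1/2-\varepsilon}$. Given a prior, call $\tilde M$ a \emph{competitor} if it has degree at most $m^{\varepsilon/2}$ and $s(\tilde M)\le b$.
\begin{itemize}
\item[(i)] Let $\cC$ be invariant and contain a matrix with $\|A^\circ\|_1\ge\nu m^2$. There is a prior under which every competitor satisfies
$$\overline\Reg(\tilde M,\cC)\ \ge\ c\nu\big(K_d(\cC)+d^{-1/2}\big)\ \ge\ c'\nu\,\Reg(\hat M,\cC).$$
\item[(ii)] Let $\cC$ be stable and contain a matrix with entries $\pm1$. Let $\hat M_L$ be the output of Algorithm 1 when the sampling probability is $Lp$. For some $L$ depending only on $\theta$, there is a prior under which every competitor at sampling probability $p$ satisfies
$$\Reg(\hat M_L,\cC)\le(1+\theta)\,\overline\Reg(\tilde M,\cC).$$
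\end{itemize}
\end{Corollary}
The condition in (i) excludes classes of nearly additive matrices, $A_{ij}\approx u_i+v_j$. Such an exclusion is needed, since a single constant matrix can be matched with zero regret.

For the squared error we use Algorithm 1 with the Huber loss: $h(u)=u^2/4$ for $|u|\le2$, and $h(u)=|u|-1$ otherwise. Put
$$\Delta(\tilde M)=\frac1{m^2}\Big(\|\tilde M-M_0\|_2^2-\inf_{A\in\cC}\|A-M_0\|_2^2\Big).$$
\begin{Corollary}\label{square}
Let $\cC$ be invariant and closed under multiplication by scalars in $[0,1]$. Under Assumption \ref{a1},
$$\bE\Delta(\hat M)\le C\big(K_d(\cC)+d^{-1/2}\big).$$
If $32D^3d^2\le m$, then for each $A\in\cC$ there is a prior under which every estimator of degree at most $D$ satisfies
$$\bE\Delta(\tilde M)\ge\frac{K_d(A^\circ)^2}{324}-144p.$$
\end{Corollary}
No moment condition is needed here. In view of \eqref{center}, if $d\to\infty$ in this range and some estimator of degree $D$ satisfies an oracle inequality with leading constant $1$ and vanishing remainder, then so does thresholding.

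We now compute the rate for several models.
\begin{proposition}\label{ex}
Let $m\ge4$ and $1\le d\le\sqrt m$.
\begin{itemize}
\item[(a)] Let $r\ge2$. Let $\cC$ be the class of matrices of rank at most $r$, or the class of block matrices with at most $r$ groups of rows and $r$ groups of columns. Then $K_d(\cC)\asymp\min(1,\sqrt{r/d})$.
\item[(b)] Let $\cC$ be the class of rankings $A_{ij}=\sign(u_i-v_j)$, with $u_i\ne v_j$. Then $K_d(\cC)\asymp\log(2d)/\sqrt d$.
\item[(c)] Let $r$ be odd, $2^r\le m$, and let $\cC$ be the class of sign patterns of matrices of rank at most $r+1$ without zero entries. Then
$$K_d(\cC)\ge c\,r^{-1/2}\min\big(1,2^{r/2}d^{-1/2}\big).$$
\end{itemize}
Each of these classes satisfies the condition of Corollary \ref{opt}(i) with $\nu=1/3$.
\end{proposition}

\begin{remark}{\rm
Compare these rates with exhaustive minimization of the empirical risk, analyzed by the usual counting and Vapnik--Chervonenkis bounds. For block matrices with $r\le\sqrt m$, its regret is $O(\sqrt{\log r/d})$. For rankings, whose VC dimension is at most $2m$, it is $O(d^{-1/2})$. In (c) the VC dimension is $O(mr)$, by the counting argument of \cite{SAJ}, so the regret is $O(\sqrt{r/d})$. Thus, when $2^r\le m^{1/2-\varepsilon}$, a regret below a small multiple of $r^{-1/2}$ needs $O(r^2)$ entries per row with exhaustive search, and more than $2^r$ with low-degree estimators. Since $K_d$ is a norm, (b) also holds for convex combinations of rankings. These include all bounded matrices that become monotone in both directions after reordering.}
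\end{remark}

\begin{remark}{\rm
The restriction $p\ll m^{-1/2}$ says that two given rows rarely share an observed column. Above this level, rows can be compared directly, and non-spectral methods beat the Kesten--Stigum threshold in block models with many communities \cite{CMSW}. We do not know what replaces \eqref{main} in that range.}
\end{remark}

\appendix
\section{Proof of Theorem \ref{upper}}\label{A}
We use the following result, with the probability parameter set to $1$.
\begin{proposition}[{\cite[Theorem 2.1]{LLV}}]\label{llv}
Let $W$ be the adjacency matrix of a random graph on $N$ vertices with independent edges of probabilities $p_{uv}$, and let $\delta=N\max p_{uv}$. With probability at least $1-1/N$ the following holds. For every set of at most $10N/\delta$ vertices, the matrix $W'$ obtained by deleting the edges incident to this set satisfies $\|W'-\bE W\|\le C(\sqrt\delta+\sqrt{\delta'})$, where $\delta'$ is the maximal degree after deletion.
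\end{proposition}

1. Let $B^*$ attain the minimum in $K_{d/C_0^2}(A)$, so that
$$K_{d/C_0^2}(A)=\frac{\|A-B^*\|_1}{m^2}+\frac\lambda n\|B^*\|_*.$$
This quantity is at most $1$, whence $\|B^*\|_2\le\|B^*\|_*\le m\sqrt d$. Lemma \ref{conv} gives
$$\frac1n\bE F(\bar B)\le R(B^*)+\frac\lambda n\|B^*\|_*+\frac1{\sqrt d}\le R(A)+K_{d/C_0^2}(A)+\frac1{\sqrt d}.$$
Define
$$Z=\sup_B\big\{nR([B])-nR(0)-f([B])+f(0)-\lambda\|B\|_*\big\}.$$
Truncation does not increase $f$, so $nR(\hat M)\le F(\bar B)+nR(0)-f(0)+Z$. As $\bE f(0)=nR(0)$, it remains to show that $\bE Z\le Cn/\sqrt d$.

2. Put $\ell_{ij}(u)=h([u]-X_{ij})-h(-X_{ij})$. This function is $1$-Lipschitz, vanishes at $0$ and is bounded by $1$. By symmetrization, with independent signs $\zeta_{ij}$,
$$\bE Z\le2\,\bE\sup_B\Big\{\sum_{(i,j)\in\Omega}\zeta_{ij}\ell_{ij}(B_{ij})-\frac\lambda2\|B\|_*\Big\}.$$
Call a row or column \emph{heavy} if it has more than $8d$ observations. Let $\Omega_1$ be $\Omega$ without the heavy rows and columns, so that $|\Omega_1|\le8n$. A sum of independent Bernoulli variables with mean at most $d$ reaches $7d$ with probability at most $e^{-7d+(e-1)d}\le e^{-5d}$. Hence the terms outside $\Omega_1$ contribute at most $\bE|\Omega\setminus\Omega_1|\le2ne^{-5d}$ to the expected supremum.

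For the sum over $\Omega_1$ we may restrict to $\|B\|_*\le16n/\lambda$: otherwise the expression is negative, while $B=0$ gives $0$. Conditionally on $(\Omega,X)$, the contraction inequality with an additive term \cite{MZ} allows us to replace $\ell_{ij}(B_{ij})$ by $B_{ij}$. (For one sign, the average of the two suprema has the form $\frac12\sup_{B,B'}\{\ell(B_{ij})-\ell(B'_{ij})+g(B)+g(B')\}$. Bound the difference by $|B_{ij}-B'_{ij}|$ and drop the absolute value by symmetry.) Let $\Sigma$ have entries $\zeta_{ij}$ on $\Omega_1$ and $0$ elsewhere. Since $\|\Sigma\|\le8d$, we get
\begin{equation}\label{Z}
\bE Z\le4ne^{-5d}+\frac{32n}\lambda\,\bE\Big(\|\Sigma\|-\frac\lambda2\Big)_+\le4ne^{-5d}+\frac{256\,nd}\lambda\,\bP\Big(\|\Sigma\|>\frac\lambda2\Big).
\end{equation}

3. The observed positions with $\zeta_{ij}=1$, and those with $\zeta_{ij}=-1$, form two bipartite graphs on $N=2m$ vertices. Each has independent edges with probabilities $\pi_{ij}/2$, so they have the same expectation and $\delta\le d$. By Markov's inequality, there are at most $20m/d$ heavy vertices, except with probability $de^{-5d}$. Apply Proposition \ref{llv} to both graphs with this set of vertices, and subtract. We obtain $\|\Sigma\|\le C'\sqrt d$, except with probability $1/m+de^{-5d}$. Fix $C_0=\max(1,2C')$. Since $d\le m$, \eqref{Z} yields $\bE Z\le Cn/\sqrt d$. The last assertion of the theorem follows from $K_{d/C_0^2}\le C_0K_d$.\qed

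\section{Proof of Theorem \ref{lower}}\label{B}
1. \emph{The prior.} Let $a\in[1/2,1)$ and $t=2a^2d/(1-a)$. Note that $t\ge d\ge1$, and that $t=d$ when $a=1/2$. Let $\Psi$ satisfy
\begin{equation}\label{Psi}
\|\Psi\|_\infty\le1,\qquad\|\Psi\|\le m/\sqrt t.
\end{equation}
Draw labels $x_i,y_j$ uniformly from $[m]$ and uniform signs $\epsilon_i,\delta_j$, all independently, and put
\begin{equation}\label{prior}
(M_0)_{ij}=a\,\epsilon_i\delta_j\,\Psi_{x_iy_j}.
\end{equation}
The next lemma, proved in Appendix \ref{C}, shows that low-degree estimators are nearly uncorrelated with $M_0$.

\begin{lemma}\label{corr}
Assume \eqref{Psi} and $32D^3t^2\le m$. Under the prior \eqref{prior}, every estimator of degree at most $D$ satisfies
$$\frac{\bE\langle\tilde M,M_0\rangle}{m^2}\le\frac{12\,t}{\sqrt{dm}}\,s(\tilde M).$$
\end{lemma}

For a sign $X$ and a real $u$ we have $|u-X|\ge1-uX$, with equality if $|u|\le1$. Hence $R(B)\ge1-\langle B,M_0\rangle/m^2$, with equality for $B\in\cC$. Consequently, for any random element $A'$ of $\cC$,
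\begin{equation}\label{red}
\overline\Reg(\tilde M,\cC)\ge\frac{\bE\langle A',M_0\rangle}{m^2}-\frac{12\,t}{\sqrt{dm}}\,s(\tilde M).
\end{equation}

2. \emph{Proof of (ii).} Let $\Psi$ attain the maximum in \eqref{dual} for $K_t(A)$. The matrix $A'_{ij}=\epsilon_i\delta_jA_{x_iy_j}$ belongs to $\cC$, and $\bE\langle A',M_0\rangle=a\langle A,\Psi\rangle=am^2K_t(A)$. Now use \eqref{red}.

3. \emph{A coupling.} In (i) the oracle may neither repeat rows nor change signs. We construct a random permutation $\sigma$ of $[m]$ from $(x_i,\epsilon_i)_{i\le m}$ as follows. For each label $x$ such that $\{i:x_i=x,\ \epsilon_i=1\}$ is nonempty, choose $i$ uniformly in this set and put $\sigma(i)=x$. Then match the remaining indices with the remaining labels uniformly at random. Define
$$Q_{xu}=\sum_i\bE\big[\epsilon_i\mathbf 1\{x_i=x,\ \sigma(i)=u\}\big].$$
The construction is symmetric in the labels, so $Q$ is a linear combination of $I$ and $\mathbf 1\mathbf 1^T$. Its rows sum to $\sum_i\bE[\epsilon_i\mathbf 1\{x_i=x\}]=0$. Thus $Q=qJ$ for a scalar $q$, and
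$$q(m-1)={\rm tr}\,Q=\bE\sum_i\epsilon_i\mathbf 1\{\sigma(i)=x_i\}.$$
The first stage contributes $m(1-(1-\frac1{2m})^m)\ge0.39m$ to the right-hand side. If $l$ indices remain after this stage, each receives its own label with probability at most $1/l$. So the second stage contributes at least $-1$. Since $m\ge32$, we get $q\ge1/3$.

4. \emph{Proof of (i).} Take $a=1/2$, and let $\Psi$ attain the maximum in \eqref{dual} for $K_d(A^\circ)$. Construct $\tau$ from $(y_j,\delta_j)$ in the same way, independently of $\sigma$. The matrix $A'_{ij}=A_{\sigma(i)\tau(j)}$ belongs to $\cC$, and
\begin{equation}\label{oracle}
\bE\langle A',M_0\rangle=\frac12\sum_{x,y,u,v}Q_{xu}Q_{yv}\Psi_{xy}A_{uv}=\frac{q^2}2\langle\Psi,A^\circ\rangle\ge\frac{m^2K_d(A^\circ)}{18}.
\end{equation}
Since $t/\sqrt{dm}=\sqrt p$, \eqref{red} completes the proof.\qed

\section{Proof of Lemma \ref{corr}}\label{C}
We identify a set $G$ of positions with a simple bipartite graph between rows and columns. We write $|G|$ for its number of edges. Its cycle rank $\varphi(G)$ is the number of edges, minus the number of vertices, plus the number of components. The graph is \emph{even} if all its degrees are even. An even graph has no bridge. The following inequality is proved in Appendix \ref{D}.

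\begin{lemma}\label{count}
Let $\|\Psi\|_\infty\le1$ and $\|\Psi\|\le\rho m$, with $0<\rho\le1$. Let the $x_i,y_j$ be independent and uniform on $[m]$. If $G$ has no bridge, then
$$\Big|\bE\prod_{(i,j)\in G}\Psi_{x_iy_j}\Big|\le\rho^{\,|G|-2\varphi(G)}.$$
\end{lemma}

Write $M=M_0$ and fix a position $e_0$. We show that every polynomial $g$ of degree at most $D$ in the observed values, with coefficients depending on $\Omega$, satisfies
\begin{equation}\label{entry}
|\bE[gM_{e_0}]|\le\frac{12\,t}{\sqrt{dm}}\,(\bE g^2)^{1/2}.
\end{equation}
The lemma follows by summing over $e_0$ and using the Cauchy--Schwarz inequality.

1. \emph{A dual certificate.} Let $\mu(G)=\bE\prod_{e\in G}M_e$, and let $\kappa(G)$ be the joint cumulant of $(M_e)_{e\in G}$. For $e_0\notin\beta$ we have the moment--cumulant relation
\begin{equation}\label{mc}
\mu(\beta\cup\{e_0\})=\sum_{\alpha\subseteq\beta}\kappa(\alpha\cup\{e_0\})\,\mu(\beta\setminus\alpha).
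\end{equation}
Realize the data as $X_e=\sign(M_e-U_e)$, where the $U_e$ are uniform on $[-1,1]$ and independent of each other and of $(M,\Omega)$. Put
$$w_e=-\frac{\sign(U_e)\,\mathbf 1\{|U_e|>a\}}{1-a}.$$
The $w_e$ are independent and centered, with variance $1/(1-a)$. Since $|M_e|\le a$, we have $\bE[X_ew_e\mid M]=1$. Writing $X^\beta=\prod_{e\in\beta}X_e$, and similarly for $w$, we obtain
$$\bE[X^\beta w^\alpha]=\mathbf 1\{\alpha\subseteq\beta\}\,\mu(\beta\setminus\alpha).$$
Define $u=M_{e_0}$ if $e_0\in\Omega$, and otherwise
$$u=\sum_{\alpha\subseteq\Omega,\ |\alpha|\le D}\kappa(\alpha\cup\{e_0\})\,w^\alpha .$$
Given $\Omega$, $g$ is a linear combination of the $X^\beta$ with $\beta\subseteq\Omega$ and $|\beta|\le D$. Therefore \eqref{mc} gives $\bE[gM_{e_0}]=\bE[gu]$. By orthogonality of the $w^\alpha$,
\begin{equation}\label{u}
\bE u^2\le p+\sum_{G\ni e_0,\ |G|\le D+1}\Big(\frac p{1-a}\Big)^{|G|-1}\kappa(G)^2 .
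\end{equation}

2. \emph{The cumulants.} Averaging over the signs in \eqref{prior} shows that $\mu(H)=0$ unless $H$ is even. For even $H$, Lemma \ref{count} with $\rho=t^{-1/2}$ gives
$$|\mu(H)|\le a^{|H|}\,t^{\varphi(H)-|H|/2}.$$
Recall that
$$\kappa(G)=\sum_{\{H_1,\dots,H_l\}}(-1)^{l-1}(l-1)!\,\mu(H_1)\cdots\mu(H_l),$$
where the sum is over the partitions of the edges of $G$. Only partitions into even graphs contribute, so $\kappa(G)=0$ unless $G$ is even. By independence, $\kappa(G)=0$ also when $G$ is disconnected.

Let $G$ be connected and even, with $k$ edges and cycle rank $\varphi\ge1$. The cycle spaces of edge-disjoint subgraphs are linearly independent, so $\sum_i\varphi(H_i)\le\varphi$. Fix a spanning tree of $G$. A nonempty even subgraph contains at least one of the $\varphi$ edges outside the tree, and it is determined by those it contains. Hence $G$ has at most $\varphi^\varphi$ ordered partitions into even graphs, and
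\begin{equation}\label{kappa}
|\kappa(G)|\le\varphi^\varphi a^k\,t^{\varphi-k/2}.
\end{equation}

3. \emph{Summation.} Such a graph containing $e_0$ has an Euler circuit that starts with $e_0$. Among the other $k-1$ steps, exactly $\varphi$ lead to a vertex already visited, with at most $k$ choices each. The rest lead to a new vertex, with at most $m$ choices each. So the number of these graphs is at most
$$\binom{k-1}\varphi k^\varphi m^{k-1-\varphi}\le\frac{k^{2\varphi}}{\varphi!}\,m^{k-1-\varphi}.$$
By the choice of $t$ we have $a^2d/((1-a)t)=1/2$. Thus \eqref{kappa} bounds the sum in \eqref{u} by
$$\frac{1-a}d\sum_{\varphi=1}^D\frac{\varphi^{2\varphi}}{\varphi!}\Big(\frac{t^2}m\Big)^\varphi\sum_{k\ge1}2^{-k}k^{2\varphi}.$$
Since $k^{2\varphi}\le4^\varphi(2\varphi)!\,e^{k/2}$, the inner sum is at most $5\cdot4^\varphi(2\varphi)!$. We now use $(2\varphi)!/\varphi!\le(2\varphi)^\varphi$ and $8D^3t^2/m\le1/4$, and obtain
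$$\bE u^2\le p+\frac5{2d}\sum_{\varphi=1}^D\Big(\frac{8\varphi^3t^2}m\Big)^\varphi\le p+\frac{20\,t^2}{dm}\sum_{\varphi\ge1}\varphi^34^{1-\varphi}\le\frac{141\,t^2}{dm}.$$
In the last step we used that the series is less than $7$ and that $p\le t^2/(dm)$. The Cauchy--Schwarz inequality gives \eqref{entry}.\qed

\section{Proof of Lemma \ref{count}}\label{D}
Denote by $z_u$ the variable attached to a vertex $u$. Denote by $\Psi_{uv}$ the factor attached to an edge $uv$; it is a function of $z_u$ and $z_v$. The kernel $\Psi$ and its transpose act on $L_2$ of the uniform probability on $[m]$ with norm at most $\rho$.

We first prove a rooted bound. Let $H$ be $2$-connected, with $k$ edges and cycle rank $\varphi$. Let $o$ be a vertex of $H$, and let $g_u$ be functions bounded by $1$. We claim that, for every value of $z_o$,
\begin{equation}\label{root}
\Big|\bE\Big[\prod_{u\ne o}g_u(z_u)\prod_{uv\in H}\Psi_{uv}\ \Big|\ z_o\Big]\Big|\le\rho^{k-2\varphi}.
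\end{equation}

1. \emph{An ordering.} Every $2$-connected graph has an $st$-numbering for any prescribed edge $st$ \cite{LEC}. That is, we can order the vertices as $u_1,\dots,u_N$ so that $u_N=o$, $u_1$ is adjacent to $o$, and every vertex other than $u_1$ and $o$ has both an earlier and a later neighbor. Call the earliest neighbor of $u_l$, $l>1$, its \emph{parent}. The edges to parents form a spanning tree, which misses $\varphi$ edges of $H$.

A vertex $u\ne o$ that is nobody's parent has an edge to a later vertex, and this edge is outside the tree. Different such vertices give different edges. Hence at least $N-1-\varphi=k-2\varphi$ vertices are parents. Each of them has a child other than $o$, because the parent of $o$ is $u_1$, which is also the parent of $u_2\ne o$.

2. \emph{Integration.} Fix $z_o$ and integrate the other variables in order. Put $F_0=1$ and, for $l<N$,
$$F_l=\bE_{z_{u_l}}\Big[F_{l-1}\,g_{u_l}\prod_{v\text{ a later neighbor of }u_l}\Psi_{u_lv}\Big].$$
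Then $F_{N-1}$ is the expectation in \eqref{root}. Norms below are $L_2$ norms in the variables other than $z_o$. By Jensen's inequality, $\|F_l\|_{L_2}\le\|F_{l-1}\|_{L_2}$.

Suppose that $u_l$ has a child $v\ne o$. None of $u_1,\dots,u_{l-1}$ is adjacent to $v$, so $F_{l-1}$ does not depend on $z_v$. Thus $\Psi_{u_lv}$ is the only factor in the bracket that involves $z_v$. Fix all variables except $z_{u_l}$ and $z_v$. As a function of $z_v$, $F_l$ is then the image under $\Psi$ or $\Psi^T$ of a function of $z_{u_l}$ dominated by $|F_{l-1}|$. Therefore $\|F_l\|_{L_2}\le\rho\|F_{l-1}\|_{L_2}$. This gain occurs at least $k-2\varphi$ times, which proves \eqref{root}.

3. \emph{General graphs.} If $G$ has no bridge, all its blocks are $2$-connected, and both $|G|$ and $\varphi(G)$ are additive over blocks. Take an end block $H$ and let $o$ be its cut vertex, or any vertex if $H$ is a whole component. Integrate the other variables of $H$. By \eqref{root}, the result is $\rho^{|H|-2\varphi(H)}$ times a function of $z_o$ bounded by $1$, which we absorb into $g_o$. Repeating this until no block remains proves the lemma.\qed

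\section{Proof of Corollaries \ref{opt} and \ref{square}}
\emph{Corollary \ref{opt}.} Put $D=\lfloor m^{\varepsilon/2}\rfloor$. Then $D^3d^2\le m^{1-\varepsilon/2}$, so the conditions of Theorem \ref{lower} hold for any fixed $a$ and large $m$.

(i) Let $K^\circ=\sup_{A\in\cC}K_d(A^\circ)$. By \eqref{Kmin} we have $K^\circ\ge\nu/\sqrt d$. With \eqref{center} this gives $K_d(\cC)+d^{-1/2}\le4K^\circ/\nu$. Moreover, $\sqrt p/K^\circ\le m^{-\varepsilon}/\nu$. Theorem \ref{lower}(i), applied to a matrix that nearly attains $K^\circ$, gives $\overline\Reg\ge K^\circ/20$ for large $m$. The second inequality follows from Theorem \ref{upper}.

(ii) Choose $a\in(1/2,1)$ with $(2-a)/(2a-1)\le1+\theta$, and let $t=2a^2d/(1-a)$. By \eqref{Kmin} we have $K_t(\cC)\ge t^{-1/2}$. Also $t^{3/2}/\sqrt{dm}\to0$, uniformly in $d$. So Theorem \ref{lower}(ii) gives $\overline\Reg\ge(2a-1)K_t(\cC)$ for large $m$. Choose $L$, depending only on $a$, such that $Ld\ge C_0^2t$ and $C_1/\sqrt{Ld}\le(1-a)/\sqrt t$. Since $K_t$ is nonincreasing in $t$, Theorem \ref{upper} gives $\Reg(\hat M_L,\cC)\le(2-a)K_t(\cC)$.\qed

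\medskip\noindent\emph{Corollary \ref{square}.} With the Huber loss and $\|B\|_\infty\le1$, $R(B)$ equals $\|B-M_0\|_2^2/(4m^2)$ plus a term independent of $B$. So the upper bound follows from Theorem \ref{upper}.

For the lower bound, take the prior and the matrix $A'$ of step 4 of Appendix \ref{B}. Put $s=s(\tilde M)$ and $\omega=K_d(A^\circ)/18\in[0,1]$. By Lemma \ref{corr} and \eqref{oracle},
\begin{align*}
m^{-2}\,\bE\big(\|\tilde M-M_0\|_2^2-\|M_0\|_2^2\big)&\ge s^2-24\sqrt p\,s\ge-144p,\\
m^{-2}\,\bE\big(\|\omega A'-M_0\|_2^2-\|M_0\|_2^2\big)&\le\omega^2-2\omega^2=-\omega^2 .
\end{align*}
Since $\omega A'\in\cC$, subtracting the two lines gives the claim.\qed

\section{Proof of Proposition \ref{ex}}
For $q\le m$, the \emph{enlargement} of a $q\times q$ matrix is the $m\times m$ matrix obtained by repeating each row and column $\lfloor m/q\rfloor$ or $\lceil m/q\rceil$ times. These multiplicities lie between $m/(2q)$ and $2m/q$. Enlargement multiplies the operator norm by at most $2m/q$.

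All the classes contain the enlargement of $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$. If its groups have proportions $\alpha,1-\alpha$, with $\alpha\in[1/3,2/3]$, then $\|A^\circ\|_1=8\alpha^2(1-\alpha)^2m^2\ge m^2/3$.

(a) Both classes have rank at most $r$, so $\|A\|_*\le m\sqrt r$. Taking $B=A$ or $B=0$ in \eqref{K} gives the upper bound. For the lower bound, let $q$ be the largest power of two not exceeding $\min(r,d)$. Let $A$ be the enlargement of a Hadamard matrix of order $q$, so that $\|A\|\le2m/\sqrt q$. Then $\Psi=\frac12\sqrt{q/d}\,A$ in \eqref{dual} gives $K_d(A)\ge\frac12\sqrt{q/d}$.

(b) Sort the $2m$ numbers $u_i,v_j$ and split the list into $2^l$ consecutive groups of nearly equal size, where $l=\lceil\log_2\sqrt d\,\rceil$. Let $B_{ij}=A_{ij}$ if $u_i$ and $v_j$ are in different groups, and $B_{ij}=0$ otherwise. Then $\|A-B\|_1\le2m^2/2^l$. Now bisect the list of groups recursively. This writes $B$ as a sum of $l$ matrices, each made of constant rectangles $I\times I'$ of signs that share no row or column. Such a rectangle has nuclear norm $\sqrt{|I||I'|}\le(|I|+|I'|)/2$. Hence $\|B\|_*\le lm$ and $K_d(A)\le(2+l)/\sqrt d$.

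For the lower bound take $q=\lceil\sqrt d\,\rceil+1$. Let $A$ be the enlargement of the matrix $\sign(x-y-\frac12)$, $x,y\in[q]$. Let $\Psi$ be the enlargement of the matrix with entries $1/(2\pi(x-y))$ for $x\ne y$ and zero diagonal. Hilbert's inequality gives $\|\Psi\|\le m/q\le m/\sqrt d$. Finally,
$$\frac{\langle\Psi,A\rangle}{m^2}\ge\frac1{8\pi q^2}\sum_{x\ne y}\frac1{|x-y|}\ge\frac{c\log q}q .$$

(c) Index rows and columns by $x,y\in\{\pm1\}^r$. The matrix $\sin(\frac\pi4\langle x,y\rangle)$ is the imaginary part of the $r$-th Kronecker power of $(e^{\mathrm i\pi xy/4})_{x,y=\pm1}$, and the latter has norm $\sqrt2$. So its enlargement $\Phi$ satisfies $\|\Phi\|\le2m\,2^{-r/2}$. Thus $\Psi=\frac12\min(1,2^{r/2}d^{-1/2})\,\Phi$ is feasible in \eqref{dual}.

Let $A_0$ and $A_2$ be the enlargements of $\sign\langle x,y\rangle$ and $\sign(\langle x,y\rangle-2)$. Both are in $\cC$, since $\langle x,y\rangle$ is odd. Their difference equals $2$ where $\langle x,y\rangle=1$ and vanishes elsewhere. A fraction at least $c/\sqrt r$ of the pairs have $\langle x,y\rangle=1$, so $\langle\Phi,A_0-A_2\rangle\ge c'm^2/\sqrt r$. We conclude by $K_d(A_0-A_2)\le2K_d(\cC)$.\qed

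\section{Proof of Lemma \ref{conv}}
The matrix $G^s$ is a subgradient of $f$ at $B^s$, and $\|G^s\|_2^2\le|\Omega|$. Since $S_{\gamma\lambda}$ is the proximal map of $\gamma\lambda\|\cdot\|_*$ \cite{MHT}, the matrix $(B^s-B^{s+1})/\gamma-G^s$ is a subgradient of $\lambda\|\cdot\|_*$ at $B^{s+1}$. Adding the two subgradient inequalities gives
\begin{align*}
f(B^s)+\lambda\|B^{s+1}\|_*-F(B)&\le\langle G^s,B^s-B^{s+1}\rangle+\frac1\gamma\langle B^s-B^{s+1},B^{s+1}-B\rangle\\
&\le\frac{\gamma|\Omega|}2+\frac{\|B^s-B\|_2^2-\|B^{s+1}-B\|_2^2}{2\gamma}.
\end{align*}
Sum over $s<T$. As $B^0=0$, we have $\sum_{s<T}\|B^s\|_*\le\sum_{s<T}\|B^{s+1}\|_*$, and the convexity of $F$ gives the result.\qed

\begin{thebibliography}{99}\small
\bibitem{ACL} P. Alquier, V. Cottet and G. Lecu\'e. Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. \emph{Ann. Statist.} 47, 2019.
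\bibitem{CV} A. Carpentier and N. Verzelen. Statistical and computational challenges in ranking. arXiv:2512.21111.
\bibitem{Chatterjee} S. Chatterjee. Matrix estimation by universal singular value thresholding. \emph{Ann. Statist.} 43, 2015.
\bibitem{CMSW} B. Chin, E. Mossel, Y. Sohn and A. S. Wein. Stochastic block models with many communities and the Kesten--Stigum bound. \emph{COLT}, 2025.
\bibitem{DFTWW} D. Dachman-Soled, V. Feldman, L.-Y. Tan, A. Wan and K. Wimmer. Approximate resilience, monotonicity, and the complexity of agnostic learning. \emph{SODA}, 2015.
\bibitem{DKPZ} I. Diakonikolas, D. Kane, T. Pittas and N. Zarifis. The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. \emph{COLT}, 2021.
\bibitem{Duchi} J. Duchi, S. Shalev-Shwartz, Y. Singer and A. Tewari. Composite objective mirror descent. \emph{COLT}, 2010.
\bibitem{FS} R. Foygel and N. Srebro. Concentration-based guarantees for low-rank matrix reconstruction. \emph{COLT}, 2011.
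\bibitem{FJSW} D. Fu, C. Jones, Y. Sohn and A. S. Wein. Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830.
\bibitem{Hariri} E. Hariri. Optimal matrix completion. arXiv:2611.40571.
\bibitem{KKMS} A. Kalai, A. Klivans, Y. Mansour and R. Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.} 37, 2008.
\bibitem{Klopp} O. Klopp. Matrix completion by singular value thresholding: sharp bounds. \emph{Electron. J. Stat.} 9, 2015.
\bibitem{KLT} V. Koltchinskii, K. Lounici and A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.} 39, 2011.
\bibitem{LLV} C. M. Le, E. Levina and R. Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017. arXiv:1506.00669.
\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum. An algorithm for planarity testing of graphs. In \emph{Theory of Graphs}, Gordon and Breach, 1967.
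\bibitem{Lovasz} L. Lov\'asz. Subgraph densities in signed graphons and the local Sidorenko conjecture. arXiv:1004.3026.
\bibitem{LuoGao} Y. Luo and C. Gao. Computational lower bounds for graphon estimation via low-degree polynomials. \emph{Ann. Statist.} 52, 2024.
\bibitem{MHT} R. Mazumder, T. Hastie and R. Tibshirani. Spectral regularization algorithms for learning large incomplete matrices. \emph{J. Mach. Learn. Res.} 11, 2010.
\bibitem{MZ} R. Meir and T. Zhang. Generalization error bounds for Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.} 4, 2003.
\bibitem{SW} T. Schramm and A. S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50, 2022.
\bibitem{SBW} N. B. Shah, S. Balakrishnan and M. J. Wainwright. Low permutation-rank matrices: structural properties and noisy completion. \emph{J. Mach. Learn. Res.} 20, 2019.
\bibitem{SohnWein} Y. Sohn and A. S. Wein. Sharp phase transitions in estimation with low-degree polynomials. \emph{STOC}, 2025.
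\bibitem{SAJ} N. Srebro, N. Alon and T. Jaakkola. Generalization error bounds for collaborative prediction with low-rank matrices. \emph{NIPS}, 2004.
\bibitem{SS} N. Srebro and A. Shraibman. Rank, trace-norm and max-norm. \emph{COLT}, 2005.
\bibitem{Xu} J. Xu. Rates of convergence of spectral methods for graphon estimation. \emph{ICML}, 2018.
\bibitem{Yan} H. Yan et al. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
\end{thebibliography}
\end{document}
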